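\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\Nr}{N_{\mathrm r}}
\newcommand{\tO}{\widetilde O}

\title[Sharp tree versus multipartite Ramsey bounds]
{Sharp Bounds for Tree versus Complete Multipartite Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $k\ge3$ and $2\le m_1\le\cdots\le m_k$. For every tree $T$ of
sufficiently large order $n$, with $r=R(T,K_{m_1,m_2})$, we prove
\[
 0\le R(T,K_{m_1,\ldots,m_k})-r-(k-2)(n-1)\le n^{-1/m_1^2}(r-n).
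\]
The inequality of Erd\H{o}s Problem~550, recently proved by Li, bounds the
same difference by $(k-2)(r-n)+m_1-1$. If $m_2\ge m_1^2-3m_1+3$, and in
particular if $m_1\le3$, we show that the difference is zero whenever
$\Delta(T)\le n-2m_2+2$, and that it never exceeds $(k-2)(m_2-1)$, which is
best possible. For all part sizes, a large tree is Ramsey good for
$K_{m_1,\ldots,m_k}$ if and only if it is Ramsey good for $K_{m_1,m_2}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper sharpens the inequality of Erd\H{o}s Problem~550 to an
asymptotically optimal one, and to an exact formula for a wide range of part
sizes.

The Ramsey number $R(T,F)$ is the smallest $N$ for which each red--blue
coloring of $K_N$ has a blue $T$ or a red $F$. Throughout, $T$ is a tree on
$n$ vertices and
\[
 F=K_{m_1,\ldots,m_k},\qquad m_1\le\cdots\le m_k,\qquad
 r=R(T,K_{m_1,m_2}).
\]
For $n\ge m_1$, a construction of Burr~\cite{Burr} shows that
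\begin{equation}\label{eq:burr}
 R(T,F)\ge(k-1)(n-1)+m_1,
\end{equation}
and in particular $r\ge n+m_1-1$. The tree is \emph{$F$-good} if equality
holds in \eqref{eq:burr}. By Chv\'atal's theorem~\cite{Chvatal}, all trees
are good for cliques. For other $F$ this can fail by a power of $n$, as it
does for stars when $m_1\ge2$.

Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS89} asked whether all
large trees satisfy
\begin{equation}\label{eq:550}
 R(T,F)\le(k-1)(r-1)+m_1,
\end{equation}
and proved this for $m_1=1$, where $r-n$ is bounded. The question became
Erd\H{o}s Problem~550, and Li~\cite{Li} answered it affirmatively. To measure
how tight \eqref{eq:550} is, put
\[
 \xi(T)=R(T,F)-r-(k-2)(n-1).
\]
A simple construction gives $\xi(T)\ge0$, while \eqref{eq:550} says that
$\xi(T)\le(k-2)(r-n)+m_1-1$. We remove the additive term and replace the
factor $k-2$ by a negative power of $n$.

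\begin{theorem}[Sharp form of Problem 550]\label{thm:main}
Fix $k\ge3$ and $2\le m_1\le\cdots\le m_k$. For all sufficiently large $n$,
every $n$-vertex tree $T$ satisfies
\[
 r+(k-2)(n-1)\le R(T,F)\le r+(k-2)(n-1)+n^{-1/m_1^2}(r-n).
\]
\end{theorem}

Since $\xi(T)$ is an integer, it vanishes whenever $r-n<n^{1/m_1^2}$. Hence
the amount by which $R(T,F)$ exceeds Burr's bound is $1+o(1)$ times the
corresponding amount for $K_{m_1,m_2}$, uniformly in $T$. In particular,
\emph{a large tree is $F$-good if and only if it is $K_{m_1,m_2}$-good}.

The next theorem applies to every $F$ with $m_1\in\{2,3\}$. For each larger
$m_1$ it applies to all but finitely many $m_2$.

\begin{theorem}[Exact formula]\label{thm:exact}
Suppose in addition that $m_2\ge m_1^2-3m_1+3$. For large $n$, every
$n$-vertex tree with $\Delta(T)\le n-2m_2+2$ satisfies
\[
 R(T,F)=R(T,K_{m_1,m_2})+(k-2)(n-1).
\]
All $n$-vertex trees satisfy $\xi(T)\le(k-2)(m_2-1)$, with equality for the
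star when $n$ is even.
\end{theorem}

For example, together with the formula for $R(T,C_4)$ in~\cite{BEFRS}, this
gives
\[
 R(T,K_{2,2,m_3,\ldots,m_k})
 =\max\{n+1,\,R(K_{1,\Delta(T)},C_4)\}+(k-2)(n-1)
\]
for every large tree that is not a star.

For arbitrary part sizes, the exact formula can fail only if almost all of
$T$ consists of leaves attached to at most $m_1/2$ vertices. Let $y_j(T)$ be
the least number of vertices that remain after deleting all leaves adjacent
to $j$ chosen vertices of $T$.

\begin{theorem}[Trees with dispersed leaves]\label{thm:generic}
Let $F$ be as in Theorem~\ref{thm:main} and put
$d=\lceil(m_1-1)^2/(m_1+m_2-2)\rceil$. There is $C=C(F)$ such that the
following hold for large $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $y_j(T)\ge Cn^{1-j/d}$ for $1\le j\le d$, then $\xi(T)=0$.
\item If $y_j(T)\ge Cn^{1-j/m_1}$ for $1\le j\le m_1$, then $T$ is $F$-good.
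\end{enumerate}
\end{theorem}

The argument runs as follows:
\[
 \begin{gathered}
 \text{stable partition}\Longrightarrow
 \text{all parts but one are sparse}\Longrightarrow
 \text{spanning tree embedding}\\
 \Longrightarrow\text{absorption of exceptional vertices}
 \Longrightarrow\text{comparison with }r.
 \end{gathered}
\]
The first step follows Li~\cite{Li}, with the Erd\H{o}s--S\'os theorem in
place of the regularity argument used there. Li then bounds each of the $k-1$
parts by $r-1$. We use that bound for one part only. In the other parts we
embed $T$ directly, which also makes the compactness theorem of~\cite{Li}
unnecessary.

Theorem~\ref{thm:exact} is a Ramsey counterpart of a theorem of Erd\H{o}s and
Simonovits~\cite{ESim}. They showed that for $m_1\le3$ the Tur\'an-extremal
graphs for $F$ are joins of one $K_{m_1,m_2}$-free graph with graphs of
bounded degree. The idea of splitting the smallest class of $F$ between parts
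goes back to their work. The effect of high-degree vertices of $T$ on the
bipartite number $r$ was studied in~\cite{BEFRS,EFRS88}. For the goodness of
bounded-degree trees, with much better thresholds on $n$,
see~\cite{BPS,MPY}.

\section{Notation and external inputs}

We write
\[
 q=k-1,\quad a=m_1,\quad b=m_2,\quad t=m_k,\quad H=K_{a,b},\quad
 \kappa=\frac{ab-1}{a+b-2}=a-\frac{(a-1)^2}{a+b-2}.
\]
Then $(a+1)/2\le\kappa<a$, with $\kappa=(a+1)/2$ only if $a=b$. Also
$d=a-\lfloor\kappa\rfloor$, so $1\le d\le a/2$.

List the vertices of $T$ as $u_1,u_2,\ldots$ so that the numbers
$\ell_1,\ell_2,\ldots$ of leaves adjacent to them are nonincreasing. Thus
$y_j=n-\ell_1-\cdots-\ell_j$ and $y_0=n$. In a graph, $N(J)$ is the
\emph{common} neighborhood of the set $J$. In a coloring, $\Nr(v)$ is the red
neighborhood of $v$. Copies need not be induced.

\begin{proposition}[Erd\H{o}s--S\'os theorem]\label{prop:ES}
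A graph of average degree greater than $n-2$ contains every $n$-vertex tree.
\end{proposition}

The proof was found by GPT-6 Astra; see~\cite{RS,Wood}. Versions for dense
host graphs were proved in~\cite{DPRS,ReedStein}.

\begin{proposition}[Erd\H{o}s--Stone and stability \cite{EStone,Sim}]
\label{prop:stab}
An $F$-free graph on $N$ vertices has at most $(1-1/q+o(1))N^2/2$ edges. If
it has $(1-1/q-o(1))N^2/2$ edges, then it differs in $o(N^2)$ edges from a
balanced complete $q$-partite graph.
\end{proposition}

\begin{proposition}[Bohman--Keevash]\label{prop:BK}
Let $1\le j<\kappa$. For every large $m$ there is an $H$-free graph on $m$
vertices in which every $j$ vertices have
$\Omega\bigl(m^{1-j/\kappa}(\log m)^{j/(ab-1)}\bigr)$ common neighbors.
\end{proposition}

This is \cite[Corollary~1.5]{BK} at the last step of the $H$-free process
tracked there. It applies because $K_{a,b}$ is strictly $2$-balanced for
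$a,b\ge2$.

\begin{proposition}[Alon--R\'onyai--Szab\'o \cite{ARS}]\label{prop:norm}
For an odd prime $p$, let $\Gamma_p$ be the graph on
$\mathbb F_{p^2}\times\mathbb F_p^*$ in which distinct $(X,x)$ and $(Y,y)$
are adjacent when $(X+Y)^{p+1}=xy$. Then $\Gamma_p$ is $K_{3,3}$-free.
\end{proposition}

A \emph{fiber} of $\Gamma_p$ is the set of vertices with a given first
coordinate. All degrees are at most $p^2$, and two vertices of one fiber have
no common neighbor. Vertices $(X,x)$ and $(X',x')$ with $X\ne X'$ have
$p+O(1)$ common neighbors. Indeed, $Y\mapsto(X+Y)/(X'+Y)$ takes each value
other than $1$ exactly once, and $p+1$ elements have norm $x/x'$.

\section{Common neighborhoods at the critical exponent}

When $a=b$ is odd, we shall need information about $j=\kappa=(a+1)/2$, which
Proposition~\ref{prop:BK} just misses. This section supplies it. The first
lemma serves $a\ge5$. It refines the counting in F\"uredi's bound for the
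Zarankiewicz problem~\cite{Furedi}.

\begin{lemma}[Small common neighborhoods]\label{lem:furedi}
For each $h\ge3$ there is $\eps_h>0$ with the following property. In a
$K_{h,2h-1}$-free graph with $m\ge1/\eps_h$ vertices and maximum degree at
most $\eps_hm$, at least an $\eps_h$ proportion of the $h$-sets $J$ satisfy
$|N(J)|\le h-1$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of $K_{h,2h-1}$-free graphs with $m\to\infty$
and maximum degree $o(m)$ in which almost all $h$-sets have $|N(J)|\ge h$.
Always $|N(J)|\le2h-2$. Let $\pi$ be the proportion of $h$-sets with
$|N(J)|>h$.

Choose uniformly a pair $(J,Q)$ with $|J|=h$, $|Q|=h-2$, and
$Q\subseteq N(J)$. Each $J$ is in at most $4^h$ pairs and almost every $J$ is
in at least one, so there are $\Theta(m^h)$ pairs. Let $\nu$ be the law of a
uniformly random element of $J$. Then $\nu(w)\le2\cdot4^h/m$ for all $w$, and
$\nu(w)\ge1/(2\cdot4^hm)$ for all but $o(m)$ vertices $w$. Counting the
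common neighbors of $h$ independent samples from $\nu$ gives
\begin{equation}\label{eq:nulower}
 \sum_v\nu(N(v))^h\ge h+c\pi-o(1)
\end{equation}
for some $c=c(h)>0$.

Given $Q$, the set $J$ is a uniform $h$-subset of $N(Q)$. Put
$f_v=|N(v)\cap N(Q)|/|N(Q)|$. Then $\nu(N(v))=\E f_v$ and
$\Pr(v\in N(J)\mid Q)^{1/h}\ge f_v-h/|N(Q)|$. By Jensen's inequality,
\[
 \nu(N(v))\le\Pr(v\in Q)+h\,\E|N(Q)|^{-1}
 +\Pr\bigl(v\in N(J)\setminus Q\bigr)^{1/h}.
\]
Take $\ell^h$-norms over $v$. The numbers $\Pr(v\in Q)$ sum to $h-2$ and are
uniformly $o(1)$ by the degree bound, so their norm is $o(1)$. Each $Q$ has
probability $O(|N(Q)|^h/m^h)$, so $\E|N(Q)|^{-h}=O(m^{-2})$. The second term
is therefore $O(m^{-2/h})$, and its norm is $o(1)$. Hence
\eqref{eq:nulower} gives
\[
 h+c\pi\le\E|N(J)\setminus Q|+o(1).
\]
Since $|N(J)\setminus Q|\le h$, this forces $\pi=o(1)$. But then
$|N(J)\setminus Q|\le2$ with probability $1-o(1)$, so $h\le2$, a
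contradiction.
\end{proof}

For $a=3$ we repair the fibers of the norm graph instead.

\begin{lemma}[Covering all pairs]\label{lem:K33}
Fix $g$. For every large $m$ there is a $K_{3,3}$-free graph on $m$ vertices
in which any two vertices have at least $g$ common neighbors.
\end{lemma}

\begin{proof}
The notation $\tO$ hides powers of $\log m$. Choose a prime $p$ with
$M=m/p^2\in[\log^2m,4\log^2m]$, and let $G$ be the subgraph of $\Gamma_p$
induced by a random $m$-set. By Chernoff's bound, with high probability the
fibers of $G$ have order at most $2M$, its degrees are $\tO(p)$, and vertices
of different fibers have between $M/2$ and $2M$ common neighbors. With high
probability $G$ also has the following property.
\begin{itemize}
\item[$(*)$] If $u,v,z$ are distinct and $z$ is adjacent to $v$ but not to
$u$, then at most $11$ neighbors $x\ne v$ of $z$ have two neighbors in
$N(\{u,v\})$.
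\end{itemize}
To see this, fix such $u,v,z$ in $\Gamma_p$, and let $P$ be the common
neighborhood of $u,v$ there. As $\Gamma_p$ is $K_{3,3}$-free, at most two
neighbors of $z$ lie in $P$, and each pair in $P$ serves at most one $x$. So
if $(*)$ fails, $G$ contains ten pairs from $P$ and the ten distinct vertices
$x\notin P$ that they determine. There are $O(p^i)$ configurations whose pairs
cover $i$ vertices, and each is present with probability $\tO(p^{-i-10})$.
A union bound over the at most $p^9$ triples proves $(*)$. Fix a graph $G$
with all these properties.

\emph{Adding edges.}
Make a list of tasks in which each pair from a common fiber occurs $g$ times.
For each task $\{u,u'\}$ in turn, select a uniformly random admissible vertex
$z$ and add the \emph{new} edges $uz,u'z$. Here $z$ is \emph{admissible} if
\begin{itemize}
\item it is distinct from, and currently nonadjacent to, $u$ and $u'$;
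\item it has been selected fewer than $10gM$ times; and
\item the addition creates no $K_{3,3}$ with two or more new edges.
\end{itemize}
Abort if fewer than $m/2$ vertices are admissible. At all times each vertex
meets $\tO(1)$ new edges. So degrees stay $\tO(p)$, and any two vertices have
$\tO(1)$ common neighbors.

A given pair can be added by only $\tO(1)$ tasks, each with conditional
probability at most $2/m$. Let $\cE$ be a set of pairs that is determined by
the past, only grows, and never has more than $f$ elements. The conditional
probabilities that a step adds a current member of $\cE$ then sum to at most
$\mu=\tO(f/m)$. Chernoff's bound for adapted indicators gives
\begin{equation}\label{eq:hit}
 \Pr(\text{at least $s$ steps add a current member of }\cE)\le(e\mu/s)^s.
\end{equation}

We check that the process is unlikely to abort. There are at most $gMm$
tasks, so the first two conditions exclude at most $m/10+o(m)$ vertices.
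Suppose that $z$ violates the third. By symmetry, the offending copy has sides
$\{u,v_1,v_2\}$ and $\{z,z_1,z_2\}$. Let $Q$ be this copy with $z$ removed.
If $u'\in\{v_1,v_2\}$, there are $\tO(1)$ choices for $Q$ and then $\tO(p)$
for $z$. Otherwise $zv_1$ and $zv_2$ are already present. If $Q$ has a new
edge, we may assume that it lies on the path $uz_1v_1$. There are $\tO(p)$
such paths, and then $\tO(1)$ choices for each of $z_2,v_2,z$.

In the remaining case $Q\subseteq G$, and at least one of $zv_1,zv_2$ is new.
The vertices $v_1,v_2$ lie in different fibers, so these edges were not added
together. Let $zv_1$ be the later one. When added, it belonged to the set
$\cE_u$ of pairs $z'v'$ for which $z'$ has a current neighbor $v''$ such that
$u,v',v''$ are distinct and have two common neighbors in $G$. We have
$|\cE_u|=\tO(mp)$. By \eqref{eq:hit}, with high probability at most $m^{2/3}$
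steps add a current member of $\cE_u$, simultaneously for all $u$. The third
condition then excludes $o(m)$ vertices, and the process finishes.

\emph{Deleting edges.}
Every $K_{3,3}$ now has exactly one new edge. From each copy delete an edge
disjoint from its new edge. Pairs in a common fiber keep their $g$ common
neighbors.

Let $v,v'$ lie in different fibers. An edge of $G$ lies in $\tO(p)$
four-cycles of $G$, and hence in $\tO(p)$ copies of $K_{3,3}$ minus an edge.
So only $\tO(p)$ pairs complete a $K_{3,3}$ through an edge between
$\{v,v'\}$ and $N_G(\{v,v'\})$. By \eqref{eq:hit}, five or more steps add
such a pair with probability $\tO(m^{-5/2})$. We may thus assume that, for all
$v,v'$, at most eight new edges cause them to lose common neighbors.

Each such new edge $uz$ costs only $O(1)$ common neighbors $w$. Up to
symmetry, the deleted edge is $vw$ and the copy has sides $\{u,v,x\}$ and
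$\{z,w,w'\}$. If $v'\ne u$, then $w$ is one of at most two common neighbors of
$u,v,v'$ in $G$. If $v'=u$, then $(*)$ leaves at most $11$ choices for $x$,
and each leaves at most two for $w$. Thus $v,v'$ keep at least
$M/2-O(1)\ge g$ common neighbors.
\end{proof}

\section{Lower-bound colorings}

\begin{lemma}[Joins]\label{lem:join}
Every tree satisfies $\xi(T)\ge0$. If $T$ is a star of large even order, then
$\xi(T)\ge(q-1)(b-1)$.
\end{lemma}

\begin{proof}
Color $K_{r-1}$ with no blue $T$ and no red $H$. Add $q-1$ blue cliques of
order $n-1$, and color all edges between the $q$ blocks red. There is no blue
$T$. A blue clique meets at most one class of a red $F$. So two whole classes
would lie in the first block, giving a red $H$.

For the star, replace each clique by a block of order $n+b-2$ whose red graph
is $(b-1)$-regular of girth at least five. Such graphs exist because
$(b-1)(n+b-2)$ is even and $n$ is large. Blue degrees in these blocks equal
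$n-2$. A red $K_{a,b,\ldots,b}$ meets such a block either within one class,
or in a star with at most $b$ vertices drawn from two classes. In the first
case discard that class. In the second, merge what remains of the two classes.
Either way we find a red $K_{a,b,\ldots,b}$ with one class fewer that avoids
the block. After $q-1$ steps we have a red $H$ in the first block, which is
impossible.
\end{proof}

\begin{lemma}[Concentrated leaves]\label{lem:rlower}
Suppose that $1\le j<\kappa$, or that $j=2$ and $a=b=3$. For any sequence of
trees with $n\to\infty$ and $y_j=O(n^{1-j/\kappa})$, we have
$(r-n)/n^{1-j/\kappa}\to\infty$.
\end{lemma}

\begin{proof}
Fix $M$ and put $m=n+\lceil Mn^{1-j/\kappa}\rceil$. Color $K_m$ so that the
red graph is the one from Proposition~\ref{prop:BK}, or from
Lemma~\ref{lem:K33} with $g$ large. In a blue $T$, the $n-y_j$ leaves at
$u_1,\ldots,u_j$ avoid the common red neighborhood of the images of these $j$
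vertices. That neighborhood would then have order at most
$m-n+y_j=O(n^{1-j/\kappa})$, which is false for large $n$. So $r>m$.
\end{proof}

\section{Stable parts in an extremal coloring}\label{sec:parts}

It suffices to prove the upper bounds along an arbitrary sequence of trees
with $n\to\infty$, and we may pass to subsequences freely. For each tree fix
a coloring of $K_N$, where $N=R(T,F)-1$, with no blue $T$ and no red $F$. Then
\begin{equation}\label{eq:xi}
 N=r-1+(q-1)(n-1)+\xi(T).
\end{equation}
Put $\rho=1/(100(a+1))$. Fix $0<\eps<1/2$ with $\eps<\eps_h/2$ for
$3\le h\le a$. Then choose $C$ large, $\theta$ small, and $\gamma$ small, in
this order. All these constants depend only on $F$.

\begin{lemma}[Partition]\label{lem:partition}
There are a constant $L\ge1$, a partition $V_1,\ldots,V_q,S$ of the vertex
set, and sets $W_i\subseteq V_i$ with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
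\item $|V_i|$ and $|W_i|$ are $n+o(n)$.
\item Each vertex of $W_i$ has $o(n)$ red neighbors in $V_i$ and $o(n)$ blue
neighbors outside $V_i$, uniformly.
\item Each vertex of $V_i$ has at most $\gamma n$ red neighbors in $V_i$ and
at most $\gamma n$ blue neighbors outside $V_i$. All but $O(1)$ of them have
at most $\gamma^2n$ blue neighbors outside $V_i$.
\item $|S|\le L$, and each vertex of $S$ has at least $\gamma n/2$ red
neighbors in every $W_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:ES} there are at most $nN/2$ blue edges. Since
$N\ge q(n-1)$, Proposition~\ref{prop:stab} shows that $N=qn+o(n)$ and that
stability applies to the red graph. Discarding $o(n)$ vertices leaves disjoint
sets $W_1,\ldots,W_q$ of order $n+o(n)$, where each vertex of $W_i$ has $o(n)$
red neighbors in $W_i$ and $o(n)$ blue neighbors outside it. A greedy choice
now gives the following fact.
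\begin{equation}\label{eq:greedy}
 \begin{gathered}
 \text{Sets of order $\Omega(n)$ in distinct $W_i$ have $t$-subsets}\\
 \text{between which all edges are red.}
 \end{gathered}
\end{equation}

Every vertex has blue degree at most $n+o(n)$. This is the profile lemma
\cite[Lemma~4.3]{Li}, whose proof we recall. Suppose that $v$ has $c_i$ blue
neighbors in $W_i$, where $\sum c_i\ge(1+\omega)n$ for a fixed $0<\omega<1$.
Then $v\notin\bigcup W_i$. Choose $z\in T$ so that the components of $T-z$
have order at most $n/2$. Distribute them among the $W_i$, at most $c_i$
components to $W_i$, so as to minimize the largest total order received.
Suppose that one set receives more than $(1-\omega/4)n$ vertices. The others
together receive fewer than $\omega n/4$, while their $c_i$ sum to at least
$\omega n/2$. So moving one component lowers the maximum, a contradiction.
We can therefore map $z$ to $v$, map its neighbors to blue neighbors of $v$,
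and finish a blue $T$ greedily inside the $W_i$. This proves the degree bound.

For fixed $\lambda>0$, let $S_\lambda$ consist of the vertices with at least
$\lambda n$ red neighbors in every $W_i$. Each of them is red to all entries
of at least a $(\lambda/2)^q$ proportion of the tuples in $\prod W_i$. Suppose
that $S_\lambda$ has $L'=\lceil a(2/\lambda)^q\rceil$ vertices or more. By
convexity, some $a$ of them are red to all entries of a $\binom{L'}a^{-1}$
proportion of the tuples. They have $\Omega(n)$ common red neighbors in each
$W_i$, and \eqref{eq:greedy} gives a red $F$. Thus $|S_\lambda|<L'$.

Let $S=S_{\gamma/2}$, and let $V_i$ consist of the vertices with fewer than
$\gamma n/2$ red neighbors in $W_i$. By the degree bound, the $V_i$ are
disjoint, and a vertex of $V_i$ has at most $\gamma n/2+o(n)$ blue neighbors
outside $W_i$. This improves to $\gamma^2n/2+o(n)$ for vertices not in
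$S_{\gamma^2/2}$. All four properties follow.
\end{proof}

Small red bipartite graphs from different parts can be combined. Below, a copy
of $K_{0,c}$ is just a $c$-set.

\begin{lemma}[Splicing]\label{lem:splice}
Let $\lambda>0$, $0\le h_i\le a$, and $1\le c_i\le t$. Suppose that each $V_i$
contains at least $\lambda n$ red copies of $K_{h_i,c_i}$ with pairwise
disjoint $c_i$-sides. Suppose also that every vertex of these copies has fewer
than $\lambda n/(2qt)$ blue neighbors outside its part. Then one copy can be
chosen in each part so that the union of the $h_i$-sides and the $q$ other
sides are the classes of a red $K_{h_1+\cdots+h_q,c_1,\ldots,c_q}$.
\end{lemma}

\begin{proof}
Choose the copies independently and uniformly. Condition on the choice in
$V_i$, and fix one of its vertices. With probability less than $1/(2qt)$, this
vertex has a blue neighbor in the chosen $c_j$-side for some $j\ne i$. At most
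$2qt$ vertices are chosen in all, so the union bound applies.
\end{proof}

Call $V_i$ \emph{$(h,c)$-sparse} if there is $Z\subseteq V_i$ with
$|Z|\le\theta n$ such that no $h$ vertices of $V_i$ have $c$ common red
neighbors in $V_i\setminus Z$. An $(h,b)$-sparse part is also $(h,t)$-sparse.

\begin{corollary}[Two parts]\label{cor:two}
Let $i\ne j$, and let $0\le h,h'\le a$ with $h+h'\ge a$. Then $V_i$ is
$(h,t)$-sparse or $V_j$ is $(h',b)$-sparse. In particular, every part is
$(a,b)$-sparse.
\end{corollary}

\begin{proof}
In a part that is not $(h,c)$-sparse, a maximal family of red copies of
$K_{h,c}$ with disjoint $c$-sides has more than $\theta n/c$ members. If both
alternatives fail, apply Lemma~\ref{lem:splice} with $\lambda=\theta/t$, using
$K_{0,t}$ in the other parts. This is allowed by (P3), and gives a red $F$.
For the last assertion take $h=0$.
\end{proof}

For an $(h,c)$-sparse part with exceptional set $Z$, write
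\[
 A=W_i\setminus Z,\qquad p_v=\frac{|\Nr(v)\cap A|}{|A|}\quad(v\in V_i).
\]
Then $|A|\ge(1-2\theta)n$, $|V_i\setminus A|\le2\theta n$, and
$p_v\le2\gamma$.

\begin{lemma}[Degree sums]\label{lem:moments}
Let $V_i$ be $(h,c)$-sparse, where $1\le h\le a$ and $c\le t$. For all
$U\subseteq V_i$ and $j\ge1$,
\[
 \sum_{v\in U}p_v^j\le|U|(4t)^jn^{-j/h}+2h(2\gamma)^{j-1}.
\]
The last term may be omitted if $h=1$.
\end{lemma}

\begin{proof}
Put $p=4tn^{-1/h}$, and call $v$ heavy if $p_v>p$. If $h=1$, no vertex is
heavy. In general it suffices to show that the sum $\sigma$ of $p_v$ over the
heavy vertices is less than $2h$. Let $M$ be their number, and suppose that
$\sigma\ge2h$. The K\H{o}v\'ari--S\'os--Tur\'an double count~\cite{KST} gives
$|A|\binom\sigma h\le t\binom Mh$. Since $\sigma>pM$, this implies
$|A|(p/2)^h\le t$, contrary to $|A|>n/2$.
\end{proof}

\section{Anchored spanning embeddings}

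We embed $T$ in a part with possibly no room to spare. The last vertices are
placed by Hall's theorem. They are supplied by a version of the standard
dichotomy between leaves and suspended paths (compare~\cite{Burr}).

\begin{lemma}[Bundles]\label{lem:bundles}
There is an independent set $I\subseteq V(T)$, partitioned into
\emph{bundles}, with the following properties. Each nonempty set of all leaves
at one vertex is a bundle, and every other bundle is a single vertex of degree
two. Distinct bundles have disjoint sets of neighbors. For every $j\ge0$, at
least $(y_j-6j)/7$ vertices of $I$ are not leaves at $u_1,\ldots,u_j$.
\end{lemma}

\begin{proof}
Let $T'$ be $T$ without its leaves, and let $m$ be the number of vertices
adjacent to a leaf of $T$. Mark these $m$ vertices and all vertices of degree
at least three in $T'$. As $T'$ has at most $m$ leaves, at most $2m$ vertices
are marked. The unmarked vertices of $T'$ have degree two in $T$ and form fewer
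than $2m$ paths. Cut each path into consecutive triples, leaving at most two
vertices over. The middle vertices of the triples are the singleton bundles.
If there are $e$ triples, then $|T'|\le6m+3e$. Put $\ell=\sum_{i>j}\ell_i$.
Since $m\le j+\ell$, we obtain $y_j=|T'|+\ell\le6j+7(\ell+e)$.
\end{proof}

For a sequence $w_1,\ldots,w_s$ in $W_i$, put
\[
 D_j=V_i\cap\Nr(w_1)\cap\cdots\cap\Nr(w_j)\qquad(1\le j\le s).
\]
Let $x\ge0$ be an integer. The sequence is an \emph{$x$-anchor} if
$1\le s\le a+1$, its vertices are distinct and form a blue clique, and
\[
 |D_j|\le\rho y_j\quad(1\le j<s),\qquad |D_s|\le x.
\]
Set $\beta=\gamma(4t)^{-L}/4$.

\begin{theorem}[Anchored embedding]\label{thm:embed}
Let $B\subseteq W_i$ have order at least $\beta n$ and contain the first
vertex of an $x$-anchor. Let $Y$ be a set of at most $L$ vertices outside
$V_i$ such that all edges between $Y$ and $B$ are blue. Then
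$|V_i\cup Y|\le n-1+x$.
\end{theorem}

\begin{proof}
We assume that $|V_i\cup Y|\ge n+x$ and find a blue $T$. The part is
$(a,b)$-sparse. For the associated $A$ and $p_v$, Lemma~\ref{lem:moments}
gives
\begin{equation}\label{eq:highmoment}
 \sum_{v\in V_i}(80p_v)^{a+1}<1.
\end{equation}
By shortening the anchor, we may assume that $D_j\ne\varnothing$ for
$1\le j<s$. Hence $y_j\ge1/\rho$ for $0\le j<s$. From now on, let
$j\in\{0,\ldots,s\}$ be the least index with $j=s$ or
$\ell_{j+1}\le\rho y_j$.

\emph{Prescribed images.}
If $j\ge1$, map $u_1,\ldots,u_j$ to $w_1,\ldots,w_j$, and map $|Y|$ of the
more than $\rho n$ leaves at $u_1$ onto $Y$. Let $I^*$ be the unmapped part of
$I$. Call a bundle \emph{free} unless it consists of the leaves at one of
$u_1,\ldots,u_j$.

If $j=0$, all bundles have order at most $\rho n$. Take bundles one at a time
until they contain at least $|Y|$ vertices. Map $|Y|$ of these vertices onto
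$Y$. Map the at most $2L$ neighbors of the bundles taken onto a blue clique in
$B$, which exists by (P2). Call the other bundles free, and let $I^*$ be their
union.

In both cases $|I^*|\ge n/7-\rho n-L\ge n/8$, and no neighbor of a free bundle
has been mapped. Let $z$ be the total order of the free bundles. If $j<s$,
then $z\ge y_j/8$ by Lemma~\ref{lem:bundles}, and each free bundle has order
at most $\rho y_j\le z/(4a)$.

\emph{Random images.}
Root $T$, and embed the remaining vertices of $T-I^*$ in order of distance from
the root. Send each to a uniformly random unused vertex of $A$ that is blue to
all prescribed images in $W_i$, and to the image of its parent if the parent has
one. By (P2), there are always at least $|A|-7n/8-o(n)\ge|A|/10$ choices. This
embeds $T-I^*$ in blue.

Say that $v\in V_i$ is \emph{blocked} for $u\in I^*$ if $v$ is red to the image
of a neighbor of $u$. Each random image lies in $\Nr(v)$ with conditional
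probability at most $10p_v$. So $v$ is blocked for $a+1$ given vertices from
distinct free bundles with probability at most $(20p_v)^{a+1}$.

Suppose that $j<s$. If $v$ is blocked for at least $z/2$ vertices of free
bundles, then it is blocked for at least $(z/4)^{a+1}$ such ordered tuples.
By Markov's inequality, this has probability at most $(80p_v)^{a+1}$. By
\eqref{eq:highmoment}, we may therefore fix the embedding so that
\begin{equation}\label{eq:unblocked}
 \text{every $v\in V_i$ is unblocked for at least $y_j/16$ vertices of $I^*$.}
\end{equation}
If $j=s$, fix any outcome.

\emph{The matching.}
At least $|I^*|+x$ vertices of $V_i$ are unused. For nonempty
$J\subseteq I^*$, let $E$ be the set of unused vertices that are blocked for
every member of $J$. By Hall's theorem it suffices to prove
\[
 |E|\le|I^*\setminus J|+x.
\]
By (P2), $|E|=o(n)$. Let $g\le j$ be maximal such that $J$ contains a leaf at
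each of $u_1,\ldots,u_g$. If $g\ge1$, then $E\subseteq D_g$. This settles the
case $g=s$, and otherwise we have $|E|\le\rho y_g$.

If $g<j$, then $I^*\setminus J$ contains all unmapped leaves at $u_{g+1}$.
There are more than $\rho y_g$ of them if $g\ge1$, and at least $\rho n-L$ if
$g=0$. Either bound suffices. If $g=j<s$ and $E\ne\varnothing$, apply
\eqref{eq:unblocked} to a vertex of $E$. It gives
$|I^*\setminus J|\ge y_j/16\ge|E|$.
\end{proof}

\section{The surplus of a part}

Say that $V_i$ has \emph{surplus at most $x$} if there is $B_0\subseteq W_i$,
with $|B_0|\ge\gamma n/4$, such that
\[
 |V_i\cup Y|\le n-1+x
\]
for every set $Y$ of at most $L$ vertices outside $V_i$ that has at least
$\beta n$ common blue neighbors in $B_0$. This includes $Y=\varnothing$. By
Theorem~\ref{thm:embed}, it is enough that at least $\gamma n/4$ vertices each
begin an $x$-anchor. The next lemma disposes of the exceptional set $S$ at no
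cost.

\begin{lemma}[Absorption]\label{lem:absorb}
If $q-1$ parts have surplus at most $x$, then $\xi(T)\le(q-1)x$. If all $q$
parts do, then $N\le q(n-1+x)+a-1$.
\end{lemma}

\begin{proof}
For each such part we find $U_i\supseteq V_i$ and $B_i\subseteq W_i$, with
$|U_i|\le n-1+x$ and $|B_i|\ge\beta n$, such that every vertex outside $U_i$ has
at most $|B_i|/(4t)$ blue neighbors in $B_i$.

If $|V_i|+L\le n-1+x$, take $U_i=V_i\cup S$ and $B_i=W_i$, and use (P3).
Otherwise start with $Y=\varnothing$ and $B=B_0$. While some vertex outside
$V_i\cup Y$ has more than $|B|/(4t)$ blue neighbors in $B$, add it to $Y$ and
replace $B$ by the set of those neighbors. As long as $|Y|\le L$ we have
$|B|\ge\beta n$, and hence $|V_i\cup Y|\le n-1+x$. So the procedure stops with
$|Y|<L$. Take $U_i=V_i\cup Y$ and $B_i=B$.

Let $X$ be the set of vertices in none of these $U_i$. Any set of at most $2t$
vertices of $X$ has at least $|B_i|/2$ common red neighbors in each $B_i$.
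If $q-1$ parts were used, then \eqref{eq:greedy} extends any red $H$ in $X$ to a
red $F$. So $|X|\le r-1$, and the first assertion follows from \eqref{eq:xi}.
If $q$ parts were used, then any $a$ vertices of $X$ extend to a red $F$, so
$|X|\le a-1$.
\end{proof}

Call $T$ \emph{$h$-generic} if $y_j\ge Cn^{1-j/h}$ for all $1\le j\le h$.
Otherwise its \emph{$h$-index} is the least $j$ for which this fails.

\begin{lemma}[Sparse parts]\label{lem:surplus}
Let $V_i$ be $(h,c)$-sparse, where $1\le h\le a$ and $c\le t$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $T$ is $h$-generic, then $V_i$ has surplus at most $0$.
\item If $T$ has $h$-index $j$, then $V_i$ has surplus at most
$\lfloor Cn^{1-j/h}\rfloor$.
\item If $(h,c)=(1,b)$, then $V_i$ has surplus at most $b-1$. If also
$\Delta(T)\le n-2b+2$, it has surplus at most $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $w_1,\ldots,w_h\in A$ independently and uniformly. By
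Lemma~\ref{lem:moments},
\[
 \E|D_j|\le\bigl(2(4t)^a+2a\bigr)n^{1-j/h}\quad(j\le h),\qquad
 \E|D_h\setminus A|\le2\theta(4t)^a+4a\gamma.
\]
Call the sequence \emph{typical} if it forms a blue clique of order $h$ and
\[
 |D_j|\le\rho Cn^{1-j/h}\quad(j\le h),\qquad D_h\subseteq A.
\]
By (P2), Markov's inequality, and the choice of constants, the sequence is
typical with probability greater than $1-\eps$. So the set $B_0$ of first
vertices of typical sequences has order at least $|A|/2$. Sparseness gives
$|D_h|\le c-1$ for every typical sequence.

In case (a), use (P3) to append a further vertex $w_{h+1}\in W_i$ that is blue
to $w_1,\ldots,w_h$ and to all of $D_h$. The result is a $0$-anchor. In case
(b), the first $j$ terms form a $\lfloor Cn^{1-j/h}\rfloor$-anchor. In case
(c), the vertex $w_1$ alone is a $(b-1)$-anchor.

For the last assertion we may assume $y_1<C$, by (a). Suppose that
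$|V_i\cup Y|\ge n$ and that $w_1\in B_0$ is blue to all of $Y$. The vertex
$u_1$ has at least $2b-3$ nonneighbors in $T$, and some $b-1$ of them are
independent. Map $u_1$ to $w_1$, and map $|D_1|$ of these independent vertices
onto $D_1$. Fewer than $C$ vertices of $T$ are not leaves at $u_1$. The
remaining ones embed greedily in $V_i$ by (P3), since $C\gamma<1/2$. Every
unused vertex of $V_i\cup Y$ is now blue to $w_1$, so the leaves at $u_1$ can be
added. This gives a blue $T$, a contradiction.
\end{proof}

\begin{proposition}[The critical case]\label{prop:critical}
Let $a=b=2h-1$ with $h\ge3$, and let $T$ have $h$-index $h$. Then $\xi(T)=0$.
\end{proposition}

\begin{proof}
The tree is $(h-1)$-generic. If some part is not $(h,b)$-sparse, then all the
others are $(h-1,t)$-sparse by Corollary~\ref{cor:two}, and
Lemmas~\ref{lem:surplus}(a) and~\ref{lem:absorb} finish the proof. So assume
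that every part is $(h,b)$-sparse.

Call $V_i$ \emph{poor} if at least $\gamma n/4$ vertices of $W_i$ have fewer
than $\gamma n^{1-1/h}$ red neighbors in $V_i$, and \emph{rich} otherwise.
Let $w_1$ be such a vertex, and choose $w_2,\ldots,w_h\in A$ at random. Since
$h\ge3$, Lemma~\ref{lem:moments} with $U=D_1$ gives
\[
 \E|D_j|\le\gamma(4t)^{j-1}n^{1-j/h}+2h(2\gamma)^{j-2}
 \le\frac{n^{1-j/h}}{2h}\qquad(2\le j\le h).
\]
So some choice is a blue clique with $|D_j|<n^{1-j/h}$ for all $j\le h$. This
is a $0$-anchor. Hence poor parts have surplus at most $0$, and by
Lemma~\ref{lem:absorb} we may assume that at least two parts are rich.

If $S\ne\varnothing$, fix $v\in S$ and put $U_i=\Nr(v)\cap W_i$. Otherwise put
$U_i=W_i$. In both cases $|U_i|\ge\gamma n/2$. Let $V_i'$ be $V_i$ without the
$O(1)$ exceptions in (P3). In a rich part, at least $\gamma n/4$ vertices of
$U_i$ have $\Omega(n^{1-1/h})$ red neighbors in $V_i'$. The red neighborhoods of
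any $\gamma n/8$ of them contain $\Omega(n^{h-1+1/h})$ subsets of $V_i'$ of order
$h-1$, counted with multiplicity. So $t$ of them share such a subset. We thus
find $\gamma n/(8t)$ red copies of $K_{h-1,t}$ in $V_i'$ with disjoint $t$-sides
in $U_i$.

Apply Lemma~\ref{lem:splice} with $\lambda=\gamma/(8t)$, using $t$-subsets of
$U_i$ in the poor parts. The first class gains $h-1$ vertices from each rich
part, and $v$ can be added to it if $S\ne\varnothing$. There is no red $F$ and
$a=2(h-1)+1$. Hence exactly two parts are rich, and $S=\varnothing$.

In any part, the red graph on $A$ is $K_{h,2h-1}$-free and has maximum degree
$o(n)$. By Lemma~\ref{lem:furedi} and the choice of $\eps$, some typical
sequence has $|D_h|\le h-1$. It is an $(h-1)$-anchor, so
Theorem~\ref{thm:embed} gives $|V_i|\le n-1+(h-1)$. Using this for the two rich
parts, and \eqref{eq:burr} for $H$, we obtain
\[
 N\le q(n-1)+a-1\le r-1+(q-1)(n-1).\qedhere
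\]
\end{proof}

\section{Final comparison}\label{sec:final}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:exact},
and~\ref{thm:generic}]
The lower bounds are \eqref{eq:burr} and Lemma~\ref{lem:join}. Every part is
$(a,b)$-sparse. So if $T$ is $a$-generic, Lemmas~\ref{lem:surplus}(a)
and~\ref{lem:absorb} give $N\le q(n-1)+a-1$. This proves
Theorem~\ref{thm:generic}(ii). For the remaining assertions put
$h=\lfloor\kappa\rfloor=a-d$.

\smallskip
\emph{Case 1: every part is $(h,t)$-sparse.}
We show that $\xi(T)=0$, which implies all the remaining upper bounds. If $T$
is $h$-generic, this follows from Lemmas~\ref{lem:surplus}(a)
and~\ref{lem:absorb}. Otherwise let $j$ be its $h$-index. Then
$y_j<Cn^{1-j/\kappa}$, and Lemmas~\ref{lem:surplus}(b) and~\ref{lem:absorb}
give $N\le qn+O(n^{1-j/\kappa})$. By \eqref{eq:xi} and $\xi(T)\ge0$,
\[
 r-n=O(n^{1-j/\kappa}).
\]
This contradicts Lemma~\ref{lem:rlower} unless $j=h=\kappa$ and
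$H\ne K_{3,3}$.

In that event $2h\ge a+1$, so $h\ge2$, and $T$ is $(h-1)$-generic. If
$2h\ge a+2$, then Corollary~\ref{cor:two} shows that at least $q-1$ parts are
$(h-1,t)$-sparse. They have surplus at most $0$, so $\xi(T)=0$. If $2h=a+1$,
then $a=b$ and $h\ge3$, and Proposition~\ref{prop:critical} applies.

\smallskip
\emph{Case 2: some part is not $(h,t)$-sparse.}
By Corollary~\ref{cor:two}, the other $q-1$ parts are $(d,b)$-sparse. We apply
Lemmas~\ref{lem:surplus} and~\ref{lem:absorb} to them. If $T$ is $d$-generic,
then $\xi(T)=0$, which proves Theorem~\ref{thm:generic}(i). The hypothesis of
Theorem~\ref{thm:exact} is equivalent to $d=1$, so that theorem follows from
Lemma~\ref{lem:surplus}(c).

Finally, let $T$ have $d$-index $j$. Then $\xi(T)\le(q-1)Cn^{1-j/d}$. Since
$j\le d<\kappa$, Lemma~\ref{lem:rlower} gives $n^{1-j/\kappa}=o(r-n)$. Moreover,
\[
 j\Bigl(\frac1d-\frac1\kappa\Bigr)\ge\frac2a-\frac2{a+1}\ge\frac1{a^2}.
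\]
Therefore $\xi(T)=o\bigl(n^{-1/a^2}(r-n)\bigr)$, which proves
Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

We expect Theorem~\ref{thm:exact} to hold without the condition
$m_2\ge m_1^2-3m_1+3$, but we have not proved this. What is missing is a lower
bound of Zarankiewicz type. Suppose that, for each $j\le a-1$ and all large $m$,
there were an $H$-free graph on $m$ vertices whose $j$-sets all have
$\omega(m^{1-j/(a-1)})$ common neighbors. Then Section~\ref{sec:final}, with
$h=a-1$, would give the full statement.

Some input of this kind is unavoidable. Let $T$ be the star, and put
$x=\lfloor c\sqrt n\rfloor$ for a small constant $c>0$. Take an extremal
coloring for $R(T,K_{a-1,a})$. Join it in red to a block of order $n+x$ whose
red graph has girth at least five and minimum degree greater than $x$. A red
$K_{a,a,a}$ would meet this block within one class or in a star, and so would
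leave a red $K_{a-1,a}$ outside it. Hence
\[
 R(T,K_{a,a,a})\ge R(T,K_{a-1,a})+n+x.
\]
Already for $F=K_{4,4,4}$, a bound $\xi(T)=O(1)$ would thus imply
\[
 R(K_{1,n-1},K_{4,4})-R(K_{1,n-1},K_{3,4})=\Omega(\sqrt n).
\]
This says that $K_{4,4}$-free graphs can have substantially larger minimum
degree than $K_{3,4}$-free graphs. We know of no proof of that statement.

\end{document}
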